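\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}\renewcommand\geq{\geqslant}
\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}\newcommand\C{\mathbb C}
\newcommand\Qb{{\overline\Q}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\ord{\operatorname{ord}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Fields of definition of $k$-curves]{A uniform bound for the fields of definition of $k$-curves with integral $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-curve without complex multiplication has a least field of definition up to isogeny, which is a polyquadratic extension $K_P$ of $k$. A conjecture of Elkies predicts that $[K_P:k]$ is bounded when $k$ is fixed. We prove that $[K_P:k]\leq 2^{100}$ whenever $k$ is totally real, $K_P$ is a CM field and the $j$-invariant is integral. This follows from a uniform boundedness theorem over the union of all CM fields, and in particular over $\Q^{\mathrm{ab}}$: an elliptic curve without complex multiplication whose $j$-invariant is a non-real algebraic integer has rational isogenies of at most $100$ different prime degrees. Neither condition on $j$ can be removed from this last statement.
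\end{abstract}

\maketitle

\section{Introduction}

Let $k\subset\Qb\subset\C$ be a number field. By a \emph{$k$-curve} we mean an elliptic curve $E/\Qb$, without complex multiplication, that is isogenous to all its conjugates over $k$. The $\Q$-curves are the \emph{building blocks} of dimension one, that is, the one-dimensional factors over $\Qb$ of the jacobians $J_1(n)$ that have no complex multiplication.

Elkies~\cite{El} proved that a $k$-curve has a least field of definition up to isogeny over $k$, and that this field $K_P$ is a compositum of quadratic extensions of $k$. Ribet~\cite{Ri} and Pyle~\cite{Py} attached a field $K_P$ to building blocks of any dimension, and Guitart~\cite{Gu} determined when quaternionic multiplication allows a descent to a smaller field. These results describe $K_P$ but do not bound it. A $k$-curve gives a $k$-rational point on the full Atkin--Lehner quotient $X_0^*(N)$, for a squarefree $N$ with $[K_P:k]\leq2^{\omega(N)}$, where $\omega(N)$ is the number of prime factors of $N$. Elkies conjectured that $N$ is bounded for each $k$. This is open for $k=\Q$, where the jacobian of $X_0^*(N)$ is not expected to have any quotient of rank zero (see~\cite{AHS}).

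One difficulty is that the degree of $K_P$ may grow with $N$. Turcas~\cite{Tu} deduces from the Bombieri--Lang conjecture a bound for cyclic isogenies over fields of bounded degree. Under that conjecture, Elkies's problem therefore becomes exactly that of bounding $[K_P:k]$. Even the bound $p\ll d^4$ for prime isogenies over fields of degree $d$, announced by Alp\"oge (see~\cite[\S1.4]{Tu}), leaves $\omega(N)$ free. For integral $j$-invariants there is the unconditional strategy of Bilu and Parent~\cite{BP}, which compares Runge's method with isogeny estimates. Le Fourn~\cite{LF} applied it to $\Q$-curves over imaginary quadratic fields, and suggested that it might adapt to polyquadratic ones. However, his upper and lower bounds for $\log|j|$ are both of order $\sqrt N$, so they do not bound $N$.

Our main result is an absolute bound. \emph{Over any CM field, an elliptic curve without complex multiplication whose $j$-invariant is a non-real algebraic integer has rational isogenies of at most $100$ different prime degrees} (Theorem~\ref{th:main}). Consequently $[K_P:k]\leq2^{100}$ for all $k$-curves with integral $j$-invariant such that $k$ is totally real and $K_P$ is a CM field (Theorem~\ref{th:kcurves}). For these curves the bound on $[K_P:k]$ is more uniform than the one the conjecture predicts, since it does not involve $k$ or its degree. We do not prove the conjecture itself: our method does not reach non-integral $j$-invariants, totally real $K_P$, or building blocks of higher dimension.

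The starting point is Kronecker's theorem that $u/\bar u$ is a root of unity for every unit $u$ of a CM field. Its use in Diophantine equations is classical (see~\cite{AP} and the references there). Applied to modular units, it attaches to an integral point of $Y_0(M)$ a homomorphism $\theta$ with finite image. We show that the order of this image controls the height of the point. When $M$ has four prime factors, we also bound that order and the degree of the point polynomially in $M$. This step combines a rigidity statement for curves in $X_0(M)^2$ with an argument from the geometry of numbers in the style of~\cite{BMZ}. An isogeny estimate then finishes the proof, as in~\cite{BP}.

Section~\ref{sec:fields} states the results and reduces them to the bounds for integral points. Section~\ref{sec:theta} proves those bounds. Section~\ref{sec:examples} contains examples showing the role of each hypothesis.

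\section{$k$-curves and fields of definition}\label{sec:fields}

We first collect the tools that we need. A \emph{CM field} is a totally imaginary quadratic extension of a totally real number field. Complex conjugation preserves such a field and commutes with all its embeddings in $\C$. Its subfields are CM or totally real. We write $h$ for the absolute logarithmic Weil height.

Let $E$ be a $k$-curve. For $\sigma\in G_k=\Gal(\Qb/k)$, let $d(\sigma)$ be the squarefree part of the degree of an isogeny ${}^\sigma E\to E$. This defines a homomorphism $d\colon G_k\to\Q^\times/\Q^{\times2}$ with finite image, which depends only on the isogeny class of $E$. For $k=\Q$ it is the component $\overline\gamma$ of the cohomology class considered in~\cite{Py} and~\cite{Gu}. The field $K_P$ is the fixed field of $\ker d$. The \emph{level} $N$ of $E$ is the product of the primes that divide some $d(\sigma)$, so that $[K_P:k]\leq2^{\omega(N)}$. For $c\mid N$ we denote by $w_c$ the Atkin--Lehner involution of $X_0(N)$. The next theorem is proved in~\cite{El}.

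\begin{theorem}[Elkies]\label{th:elkies}
Let $E$ be a $k$-curve of level $N$. There is a point $x\in Y_0(N)(\Qb)$ whose elliptic curve is isogenous to $E$ and such that $\sigma x=w_{d(\sigma)}x$ for all $\sigma\in G_k$. In particular $x$ is defined over $K_P$.
\end{theorem}

We also need the explicit isogeny estimate of~\cite[Th\'eor\`eme 1.4]{GR}. In it $h_F$ is the stable Faltings height, which satisfies $h_F(E)\leq h(j(E))/12$ (see~\cite[\S7]{GR}).

\begin{theorem}[Gaudron--R\'emond]\label{th:GR}
Let $E$ and $E'$ be elliptic curves over a number field of degree $n$ that are isogenous over $\Qb$. There is an isogeny between them over $\Qb$ of degree at most
\[
10^7n^2\bigl(\max(h_F(E),985)+4\log n\bigr)^2 .
\]
\end{theorem}

In the absence of complex multiplication, a cyclic isogeny $E\to E'$ generates $\operatorname{Hom}(E,E')$. The bound therefore applies to its degree, with $n=[\Q(j(E),j(E')):\Q]$.

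We call a point $x\in Y_0(M)(\Qb)$ \emph{admissible} if $\Q(x)$ is a CM field and $j(x)$ is a non-real algebraic integer. The conjugates of an admissible point are admissible. The following theorem is proved in Section~\ref{sec:theta}.

\begin{theorem}\label{th:integral}
Let $M$ be a product of four distinct primes, and let $\psi=\prod_{p\mid M}(p+1)$. Every admissible point $x$ of $Y_0(M)$ satisfies
\[
[\Q(x):\Q]\leq10^7\psi^{30/7},\qquad h(j(x))\leq M(21+6\log\psi).
\]
In particular, $Y_0(M)$ has only finitely many admissible points.
\end{theorem}

Thus four primes suffice to bound both quantities that enter Theorem~\ref{th:GR}, and this limits the number of further primes.

\begin{theorem}\label{th:main}
Let $K$ be a CM field and let $E/K$ be an elliptic curve without complex multiplication. Suppose that $j(E)$ is an algebraic integer and is not real. Then there are at most $100$ primes $p$ such that $E$ has a $K$-rational isogeny of degree $p$.
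\end{theorem}

\begin{proof}
Suppose that $p_1<\dots<p_{101}$ are such primes, and let $N_0$ be their product. Then $E$ has a $K$-rational cyclic subgroup $C$ of order $N_0$. For $e\mid N_0$ put $E_e=E/C[e]$. Each $E_e$ is defined over $K$, has integral $j$-invariant, and has a $K$-rational subgroup of order $p_i$ for every $i$.

We claim that $j(E_N)$ is non-real for some $N\mid N_0$ with $\omega(N)\geq100$. Otherwise $E_{N_0}$ has a model over $\R$, and all the $j(E_{N_0/p_i})$ are real. Since there is no complex multiplication, a subgroup of order $p_i$ of $E_{N_0}$ is determined by the $j$-invariant of the quotient. Hence the kernel of each dual isogeny $E_{N_0}\to E_{N_0/p_i}$ is stable under complex conjugation. The quotient of $E_{N_0}$ by the sum of these kernels is $E$, so $j(E)$ would be real. This proves the claim, and we fix such an $N$.

Put $M=p_1p_2p_3p_4$ and $R=p_4+1\geq8$, so that $M\leq\psi\leq R^4$. Both $E$ and $E_N$ give admissible points of $Y_0(M)$. Theorem~\ref{th:integral} shows that
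\[
n=[\Q(j(E),j(E_N)):\Q]\leq10^{14}R^{36}
\]
and that
\[
h_F(E)\leq\tfrac1{12}R^4(21+24\log R)\leq\tfrac34R^5 .
\]
Moreover $985\leq\frac34R^5$ and $4\log n\leq\frac14R^5$. Applying Theorem~\ref{th:GR} to $E\to E_N$ we obtain
\[
N\leq10^7\cdot10^{28}R^{72}\cdot R^{10}=10^{35}R^{82}.
\]
Now list the prime factors of $N$ in increasing order. Those in positions $5$ to $86$ are at least $R$, and those in positions $87$ to $100$ exceed $400$. Hence $N\geq400^{14}R^{82}>10^{36}R^{82}$, a contradiction.
\end{proof}

A compositum of CM fields is a CM field. The theorem therefore remains true when $K$ is $\Q^{\mathrm{ab}}$, or the union of all CM fields. For fields of definition it has the following consequence.

\begin{theorem}\label{th:kcurves}
Let $k$ be a totally real number field and let $E$ be a $k$-curve with integral $j$-invariant. If $K_P$ is a CM field, then the level of $E$ has at most $100$ prime factors, and $[K_P:k]\leq2^{100}$.
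\end{theorem}

\begin{proof}
Take $x$ as in Theorem~\ref{th:elkies}. It is represented by an elliptic curve over $K_P$ with a $K_P$-rational cyclic subgroup of order $N$. Potentially good reduction is invariant under isogeny, so $j(x)$ is integral. Complex conjugation lies in $G_k$ and acts non-trivially on $K_P$, so $\bar x=w_cx$ with $c>1$. If $j(x)$ were real, the curve would have an endomorphism with cyclic kernel of order $c$, and hence complex multiplication. Thus Theorem~\ref{th:main} applies.
\end{proof}

For $k=\Q$ the condition on $K_P$ only says that it is not totally real. In this case $K_P$ has few roots of unity, and the bounds improve.

\begin{proposition}\label{prop:Q}
Consider the $\Q$-curves with integral $j$-invariant for which $K_P$ is not totally real. They all satisfy $[K_P:\Q]\leq2^{20}$. Up to isogeny only finitely many of them have $\omega(N)\geq7$, and so only finitely many have $[K_P:\Q]>64$.
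\end{proposition}

\begin{proof}
Let $r=\omega(N)\geq7$, and let $M\leq N^{3/r}$ be the product of the three smallest primes dividing $N$. As in the previous proof, the image of $x$ in $Y_0(M)$ is admissible. A polyquadratic field contains at most $24$ roots of unity, so Proposition~\ref{prop:height} below gives $h(j(x))\leq M\log(288M)$. By Theorem~\ref{th:GR},
\begin{equation}\label{eq:Q}
\sqrt N\leq3163\cdot2^r\Bigl(\max\bigl(\tfrac1{12}M\log(288M),985\bigr)+4r\log2\Bigr).
\end{equation}
The right side is $O_\varepsilon(N^{3/7+\varepsilon})$, so $N$ is bounded. Then the height and the degree of $j(x)$ are bounded, and Northcott's theorem gives the finiteness.

If $r\geq21$ then $N\geq23^r$, because the product of the first $21$ primes exceeds $23^{21}$. Thus $2^r\leq N^{2/9}$, and $T=N^{1/7}$ satisfies $T\geq23^3$ and $T\geq M$. Now \eqref{eq:Q} implies
\[
T^{17/18}\leq3163\Bigl(\frac{\log(288T)}{12}+\frac{7\log T}{T}\Bigr).
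\]
At $T=23^3$ the left side exceeds $7000$ and the right side is below $4100$. The ratio of the left side to the right side increases with $T$, so this is impossible.
\end{proof}

\section{The image of $\theta$}\label{sec:theta}

In this section $M$ is squarefree with at least three prime factors. We write $X=X_0(M)$, $Y=Y_0(M)$ and $\psi=\prod_{p\mid M}(p+1)=\sum_{e\mid M}e$. A point $z$ of the upper half plane represents the pair $(\C/(\Z+\Z z),\langle1/M\rangle)$. The function $q=\exp(2\pi iz)$ is a local parameter at the cusp $\infty$, and the cusps of $X$ are the distinct points $w_c\infty$ with $c\mid M$.

We will use a normal form for the points $y=(\C/(\Z+\Z\tau),C)$ of $Y$. Let $c$ be the product of the primes $p\mid M$ with $C[p]\neq\langle1/p\rangle$. By the Chinese remainder theorem $C[c]$ is generated by $(\tau+s)/c$ for some integer $s$, and then
\begin{equation}\label{eq:normal}
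y=w_c(z),\qquad z=(\tau+s)/c .
\end{equation}

The divisors of $M$ form a group under $e*c=ec/\gcd(e,c)^2$. Let $U$ be the group of formal sums $a=\sum_{e\mid M}a_e[e]$ with integer coefficients such that
\[
\sum_ea_e=0,\qquad\sum_{e:\ p\mid e}a_e=0\quad\text{for every prime }p\mid M .
\]
For $a\in U$ we put
\[
u_a(z)=\prod_{e\mid M}\Delta(ez)^{a_e}=q^{\sum ea_e}\prod_{e\mid M}\prod_{n\geq1}(1-q^{en})^{24a_e}.
\]
This is a function on $X$, defined over $\Q$, with no zeros or poles on $Y$. The product shows that it is non-constant if $a\neq0$.

In terms of lattices, $u_a=\prod\Delta(\Lambda_e)^{a_e}$, where $\Lambda_e$ is the lattice of the quotient by $C[e]$. The involution $w_c$ replaces $\Lambda_e$ by $\gcd(e,c)^{-1}\Lambda_{e*c}$. Since $\prod_e\gcd(e,c)^{a_e}=1$, we get
\begin{equation}\label{eq:AL}
u_a\circ w_c=u_{a*c},\qquad\ord_{w_c\infty}(u_a)=\sum_ea_e\,(e*c),
\end{equation}
where $a*c=\sum a_e[e*c]$ also lies in $U$. The next proposition is a standard fact about modular units (cf.~\cite{KL}).

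\begin{proposition}\label{prop:unit}
If $x\in Y(\Qb)$ and $j(x)$ is integral, then $u_a(x)$ is an algebraic unit for all $a\in U$.
\end{proposition}

\begin{proof}
By \eqref{eq:normal} and \eqref{eq:AL}, the conjugates of $u_a$ over $\C(j)$ are the functions $u_{a*c}((\tau+s)/c)$. They are holomorphic on the upper half plane, and their Fourier coefficients are algebraic integers. Their elementary symmetric functions are therefore polynomials in $j$ whose coefficients are algebraic integers. Hence $u_a(x)$ is integral, and so is its inverse $u_{-a}(x)$.
\end{proof}

Now let $x$ be an admissible point, and define a homomorphism
\[
\theta\colon U\longrightarrow\Q(x)^\times,\qquad\theta(a)=u_a(x)/\overline{u_a(x)}=u_a(x)/u_a(\bar x).
\]
Each $\theta(a)$ is an algebraic integer all of whose conjugates have absolute value $1$, so it is a root of unity. The image of $\theta$ is thus a finite cyclic group, and we denote its order by $m$. This number does not change if $x$ is replaced by a conjugate.

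\begin{proposition}\label{prop:height}
Every admissible point $x$ satisfies $h(j(x))\leq M\log(12Mm)$.
\end{proposition}

\begin{proof}
Let $y$ be a conjugate of $x$. Write it as in \eqref{eq:normal}, with $\tau$ in the usual fundamental domain, and put $q=\exp(2\pi iz)$. Then $j(y)=j(cz)$ is a Laurent series in $q$ with integer coefficients. Since $j(y)$ is not real, $\Im q\neq0$. By \eqref{eq:AL}, the number $u_a(z)/\overline{u_a(z)}$ is an $m$-th root of unity for all $a\in U$.

Choose distinct primes $p,\ell,\ell'$ dividing $M$, and take
\[
a=p\bigl([1]-[\ell]-[\ell']+[\ell\ell']\bigr)-\bigl([p]-[p\ell]-[p\ell']+[p\ell\ell']\bigr)\in U .
\]
We have $\sum ea_e=0$, so $u_a(z)=\exp L$ with
\[
L=-24\sum_{\nu\geq1}b_\nu q^\nu,\qquad b_\nu=\sum_{ent=\nu}\frac{a_e}{t}.
\]
Here $b_1=p$ and $|b_\nu|\leq p\nu^2$. By the previous paragraph $\Im L\in(\pi/m)\Z$.

Suppose that $|q|\leq1/(12pm)$, so that in particular $|q|\leq1/24$. We have $|\Im q^\nu|\leq\nu|q|^{\nu-1}|\Im q|$ and $\sum_{\nu\geq2}\nu^324^{1-\nu}<1/2$. It follows that
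\[
0<12p\,|\Im q|\leq|\Im L|\leq36p\,|\Im q|\leq3/m<\pi/m,
\]
which is impossible. Hence $\exp(2\pi\Im\tau)=|q|^{-c}<(12pm)^M$. On the fundamental domain $|j(\tau)|\leq\exp(2\pi\Im\tau)+2079$ (see~\cite[Lemma 1]{BiMZ}), and so $|j(y)|\leq(12Mm)^M$. This holds for every conjugate of the algebraic integer $j(x)$, and the proposition follows.
\end{proof}

It remains to bound $m$ and the degree of $x$. From now on $M$ has exactly four prime factors. For each of the $11$ composite divisors $d$ of $M$, write $d=\ell\ell'd'$ with $\ell,\ell'$ the two smallest primes dividing $d$, and put
\[
\beta_d=[d']-[d'\ell]-[d'\ell']+[d]\in U .
\]
Subtracting multiples of the $\beta_d$, in decreasing order of $d$, reduces any $a\in U$ to an element supported on $1$ and the primes. Such an element of $U$ is zero. Hence the $\beta_d$ are a basis of $U$, and we identify $U$ with $\Z^{11}$ by means of it. By \eqref{eq:AL}, the function $u_{\beta_d}$ has at most $\sum_c(d'*c+d*c)=2\psi$ zeros. If $\|a\|$ denotes the maximum norm on $\Z^{11}$, we deduce that
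\begin{equation}\label{eq:deg}
\deg u_a\leq22\,\psi\,\|a\| .
\end{equation}

The point $(x,\bar x)\in X\times X$ satisfies the equation $u_a\circ\pi_1=u_a\circ\pi_2$ for every $a\in\ker\theta$, where $\pi_1,\pi_2$ are the projections. The key fact is that any ten independent equations of this kind have only isolated solutions in $Y\times Y$ off the diagonal.

\begin{proposition}\label{prop:rigid}
Let $U_0\subseteq U$ be a subgroup of rank at least $10$. Let $Z\subset X\times X$ be an irreducible complex curve that meets $Y\times Y$, and suppose that $u_a\circ\pi_1=u_a\circ\pi_2$ on $Z$ for all $a\in U_0$. Then $Z$ is the diagonal.
\end{proposition}

\begin{proof}
We regard the divisors of $M$ as the vertices of a four-dimensional cube. Then $U\otimes\Q$ is the orthogonal complement of the space of affine functions on the cube. To a rational-valued function $f$ on the vertices we attach the linear form
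\[
\lambda_f(a)=\sum_{c\mid M}f(c)\ord_{w_c\infty}(u_a)
\]
on $U\otimes\Q$. We first show that
\begin{equation}\label{eq:support}
\text{if $\lambda_f=0$ and $f\neq0$, then $f$ is non-zero at $8$ or more vertices.}
\end{equation}
The characters $\chi_d(e)=(-1)^{\omega(\gcd(d,e))}$, for $d\mid M$, are an orthogonal basis of the functions on the cube. Those with $d=1$ or $d$ prime span the affine functions, and those with $d$ composite span $U\otimes\Q$. For composite $d$, formula \eqref{eq:AL} gives
\[
\lambda_f(\chi_d)=\Bigl(\sum_cf(c)\chi_d(c)\Bigr)\prod_{p\mid d}(1-p)\prod_{p\mid M/d}(1+p).
\]
So $\lambda_f=0$ forces $f$ to be affine. If $f$ is a non-zero constant, \eqref{eq:support} is clear. Otherwise $f$ takes different values at the two ends of each of the $8$ edges in some direction, and \eqref{eq:support} follows.

Next we find a branch of $Z$ that passes through the same cusp in both factors. Since $u_a$ is non-constant for $a\neq0$, both projections are non-constant on $Z$. For each $c\mid M$ choose a point $t_c$ of the normalization of $Z$ with $\pi_1(t_c)=w_c\infty$. Let $r_c$ and $r'_c$ be the ramification indices of $\pi_1$ and $\pi_2$ at $t_c$. Writing $\delta_c$ for the characteristic function of the vertex $c$, put
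\[
f_c=\begin{cases}
r_c\delta_c-r'_c\delta_{c'}&\text{if }\pi_2(t_c)=w_{c'}\infty,\\
r_c\delta_c&\text{if }\pi_2(t_c)\in Y.
\end{cases}
\]
Comparing orders of vanishing at $t_c$ shows that $\lambda_{f_c}$ vanishes on $U_0$. As $U_0$ has corank at most one, any two of the forms $\lambda_{f_c}$ are linearly dependent. A linear combination of two of the $f_c$ is supported on at most $4$ vertices. By \eqref{eq:support}, any two of the $f_c$ are then linearly dependent as well.

If none of the $f_c$ were zero, they would all have the same support, of size at most $2$. But a non-zero $f_c$ has $c$ in its support, and there are $16$ values of $c$. Hence $f_c=0$ for some $c$, which means that $\pi_2(t_c)=w_c\infty$ and $r_c=r'_c$. Replacing $Z$ by $(w_c\times w_c)Z$ and $U_0$ by $U_0*c$, we may assume that $c=1$.

Let $q_1$ and $q_2$ be the pullbacks of $q$ by $\pi_1$ and $\pi_2$ near $t_1$. They vanish to the same order, so $q_2/q_1$ has a finite non-zero value $\eta$ at $t_1$. The group $U_1=\{a\in U_0:\sum ea_e=0\}$ has rank at least $9$. For non-zero $a\in U_1$, let $e=e(a)$ be the least divisor with $a_e\neq0$. Then
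\[
u_a=1-24a_eq^e+O(q^{e+1}),
\]
and the equality $u_a(q_1)=u_a(q_2)$ gives $\eta^e=1$. Taking a basis of $U_1$ in echelon form, we see that $e(a)$ takes at least $9$ different values. A prime divides at most $8$ divisors of $M$, so these values have no common factor. Hence $\eta=1$. Finally, for any non-zero $a\in U_1$ we have
\[
0=u_a(q_2)-u_a(q_1)=(q_2-q_1)\bigl(-24a_e\,e\,q_1^{e-1}+\text{terms of higher order at }t_1\bigr).
\]
So $q_1=q_2$. The two projections agree near $t_1$, and $Z$ is the diagonal.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $M$ have four prime factors, and let $x$ be an admissible point of degree $D=[\Q(x):\Q]$. Then $m\leq10^8\psi^{32/7}$ and $D\leq10^7\psi^{30/7}$.
\end{proposition}

\begin{proof}
The kernel of $\theta$ has index $m$ in $\Z^{11}$. By Minkowski's second theorem it contains linearly independent vectors $a^{(1)},\dots,a^{(11)}$ whose norms $n_i=\|a^{(i)}\|$ satisfy
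\[
1\leq n_1\leq\dots\leq n_{11},\qquad n_1\cdots n_{11}\leq m .
\]
In particular $(n_1n_{10})^2\leq n_1n_2n_{10}n_{11}\leq m$. Put $v_i=u_{a^{(i)}}$.

Let $S$ be the set of the $D$ points $(y,\bar y)$, where $y$ runs over the conjugates of $x$. These points lie in $Y\times Y$ and off the diagonal. They satisfy $v_i\circ\pi_1=v_i\circ\pi_2$ for all $i$, because the $v_i$ are defined over $\Q$ and the embeddings of $\Q(x)$ commute with complex conjugation.

Let $\Gamma\subset X\times X$ be the curve $v_1\circ\pi_1=v_1\circ\pi_2$. Each of its projections has degree at most $\deg v_1$. Let $Z$ be a component of $\Gamma$ containing a point of $S$. It is not the diagonal, so by Proposition~\ref{prop:rigid} there is an $i\leq10$ such that the function $v_i\circ\pi_1-v_i\circ\pi_2$ is not identically zero on $Z$. This function vanishes on $S\cap Z$. Counting its poles on the normalization of $Z$, and using \eqref{eq:deg}, we get
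\[
\#(S\cap Z)\leq22\psi n_{10}\bigl(\deg\pi_1|_Z+\deg\pi_2|_Z\bigr).
\]
Summing over the components $Z$ gives
\[
D\leq2(22\psi)^2n_1n_{10}\leq A\sqrt m,\qquad\text{where }A=968\psi^2 .
\]

On the other hand, $\Q(x)$ contains a primitive $m$-th root of unity, so $\varphi(m)\leq D$. Since $p-1\geq p^{15/16}$ for $p\geq11$, we have
\[
\frac{m^{15/16}}{\varphi(m)}\leq\prod_{p\leq7}\frac{p^{15/16}}{p-1}<3.2 .
\]
Therefore $m^{7/16}\leq3.2A$. This gives $m\leq(3.2A)^{16/7}\leq10^8\psi^{32/7}$ and $D\leq A(3.2A)^{8/7}\leq10^7\psi^{30/7}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:integral}]
The bound for the degree is in Proposition~\ref{prop:degree}. The bound for $m$ there gives $\log(12Mm)\leq21+6\log\psi$, and Proposition~\ref{prop:height} then bounds the height. Finiteness follows from Northcott's theorem.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that the curves of Theorem~\ref{th:kcurves} exist over fields of arbitrarily large degree. The other two show that both conditions on $j$ in Theorem~\ref{th:main} are necessary. We use twice that only finitely many singular moduli have all their conjugates in a given bounded set. This holds because a singular modulus of discriminant $-d$ has a conjugate of absolute value at least $\exp(\pi\sqrt d)-2079$.

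\subsection*{Example.}
The function $t=\Delta(z)/\Delta(2z)$ is a coordinate on $X_0(2)$, with $j=(t+256)^3/t^2$ and $t\circ w_2=2^{12}/t$. Let $\zeta\neq\pm1$ be a root of unity. The point $x$ with $t=64\zeta$ satisfies $\bar x=w_2x$ and
\[
j(x)=64\,\zeta^{-2}(\zeta+4)^3 .
\]
These algebraic integers have bounded conjugates. For all but finitely many $\zeta$ we thus obtain a $k$-curve with $k=\Q(\zeta+\zeta^{-1})$ and $K_P=\Q(\zeta)$. In particular $Y_0(2)$ has infinitely many admissible points, so Theorem~\ref{th:integral} needs some hypothesis on $M$.

\subsection*{Example.}
Without integrality, Theorems~\ref{th:main} and~\ref{th:kcurves} fail for every value of the constant. Let $N>1$ be squarefree, let $W$ be its Atkin--Lehner group, and let $V$ be $Y_0(N)/W$ with the branch points removed. We choose non-empty open subsets of $V(\Q_v)$ at finitely many places $v$.
\begin{itemize}
\item At infinity, we take the points whose preimages satisfy $\bar x=w_Nx$. The arc $|z|^2=1/N$ provides such points.
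\item For each $p\mid N$ we pick a different large prime $\ell_p$, and take the points whose fibre is unramified with Frobenius $w_p$. They exist by the Weil bound and Hensel's lemma.
\item At one more prime, we take the points close enough to the cusp for $j$ to be non-integral.
\end{itemize}
By a theorem of Moret-Bailly~\cite[Th\'eor\`eme 1.3]{MB}, there are a number field $k$ in which these places split completely and a point of $V(k)$ that lies in the chosen sets at all places above them. A preimage $x\in Y_0(N)$ generates an extension of the totally real field $k$ with group $W$, in which every complex conjugation equals $w_N$. Its elliptic curve has no complex multiplication, since $j(x)$ is not integral. It is therefore a $k$-curve for which $K_P$ is a CM field of degree $2^{\omega(N)}$ over $k$.

\subsection*{Example.}
Theorem~\ref{th:main} also fails for real integral $j$-invariants. Let $N>1$ be squarefree. On $X_0^*(N)$ consider the adelic set given at each finite place by the integrality of $j$, and at infinity by the image of a segment $\{iy:y_0\leq y\leq T\}$, with $y_0$ large. Its capacity relative to the unique cusp tends to infinity with $T$. Once the capacity exceeds $1$, the Fekete--Szeg\H{o} theorem with local rationality conditions~\cite{Ru} gives infinitely many algebraic points whose conjugates all lie in this set. The points $w_c(iy)$ of $Y_0(N)$ are real, so the preimages of these algebraic points are totally real. Their $j$-invariants are integral and have bounded conjugates. All but finitely many of them therefore give elliptic curves without complex multiplication, with integral $j$-invariant and a cyclic isogeny of degree $N$ over a totally real field, and hence over a CM field.

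\end{document}
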